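\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\heat}{\square}
\newcommand{\muent}{\boldsymbol{\mu}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the scalar curvature bound\\for K\"ahler--Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Zhang that the scalar
curvature of a K\"ahler--Ricci shrinker is bounded in terms of its
dimension. Their analysis of singular limit flows is replaced by a Bochner
inequality in $L^1$ on a single smooth time slice. The proof takes no limit
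of Ricci flows, and it gives an explicit bound in terms of the entropy.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X,J,g)$ be a complete connected K\"ahler manifold of complex
dimension $n$. It is called a K\"ahler--Ricci shrinker if it carries a
smooth function $f$ with
\begin{equation}\label{eq:shrinker}
  \Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f.
\end{equation}
No curvature bound is assumed. One knows that $R\ge0$
\cite[Corollary~2.5]{Chen}. By \cite{CZ}, the function $f$ is proper and
the entropy
\[
  \muent=\log\int_X(4\pi)^{-n}e^{-f}\,\dd\mathrm{vol}_g
\]
is finite.

\subsection{The uniform bound}

From \eqref{eq:shrinker} one reads off only $R\le f$. A dimensional bound
for compact shrinkers is due to Guo--Phong--Song--Sturm \cite{GPSS}. In the
noncompact case, Li--Wang \cite{LWsurf} showed that $R$ is bounded when
$n=2$, and Esparza--Zhang \cite[Theorem~3.1]{EZ} showed that it grows
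subquadratically for every $n$. Li--Zhang \cite[Theorem~1.1]{LZ} then
settled the general case.

\begin{theorem}[Li--Zhang]\label{thm:main}
For each $n$ one can find $C_n<\infty$ so that $0\le R\le C_n$ holds on all
K\"ahler--Ricci shrinkers of complex dimension $n$.
\end{theorem}

Their results on tangent cones are applications of this theorem, and we do
not revisit them. Our purpose is to prove Theorem~\ref{thm:main} directly,
through the following explicit estimate.

\begin{theorem}\label{thm:explicit}
On a K\"ahler--Ricci shrinker of complex dimension $n$ and entropy $\muent$,
\[
  R\le 3000\,n\,e^{-108\muent}.
\]
\end{theorem}

The numerical constants are not optimized. To remove the dependence on
$\muent$ we use, exactly as \cite{LZ} does, an earlier theorem of Zhang
\cite[Theorem~0.1]{Zhang}: there is $A_n<\infty$ such that
\begin{equation}\label{eq:zhang}
  \muent\ge-A_n
\end{equation}
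for all K\"ahler--Ricci shrinkers of complex dimension $n$. This enters only
in the last line of the proof. In particular, it plays no part in showing
that each shrinker has bounded scalar curvature.

\subsection{The method and earlier work}

We keep the framework that Jian--Song \cite{JS} introduced for compact
K\"ahler--Ricci flows and that Li--Zhang \cite{LZ} adapted to shrinkers.
Fix $x_0\in X$. Let $\DD(\tau)$ be the squared $L^2$ distance from the
Killing field $\xi=J\nabla f$ to the gradient fields, taken with respect to
the conjugate heat kernel measure of $x_0$ at backward time $\tau$. Then
$\DD(1)$ controls $R(x_0)$, and $\DD(1)$ is estimated by comparing $\DD$ at
successive scales. This energy, its link with $R$, the use of
hypercontractivity, and the iteration all come from those two papers.

The difficult step is the comparison of scales. In \cite{JS,LZ} it is proved
by contradiction. One passes to a singular limit soliton by Bamler's
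compactness and structure theory \cite{Bam2,Bam3}. The condition of zero
weighted divergence is carried to the limit by means of the regularized
potentials of Hallgren--Jian \cite{HJ}. Finally, a vanishing theorem on the
limit is deduced from the codimension-four estimate for its singular set.

We replace all of this by Proposition~\ref{prop:L1}. Let $b$ be the heat
kernel potential, let $E=\Ric+\nabla^2b-g/(2\tau)$, and let $V$ be the field
that realizes $\DD(\tau)$. The usual Bochner argument tests against $V$. It
leaves the error $\int E(V,V)$, which the $L^2$ norms of $E$ and $V$ do not
control. We test against a smoothing of $V/|V|$ and obtain
\[
  \|V\|_1\le2\tau\|E\|_2\|V\|_2+2\sqrt{2\tau}\,\|\nabla\xi\|_2 .
\]
Perelman's entropy formula controls $\|E\|_2$, and hypercontractivity turns
the gain in $L^1$ into a gain in $L^2$ at the next scale. The resulting
recursion holds at every scale, whether or not the entropy drop is small.

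Besides \eqref{eq:zhang} and the facts recalled above, we quote only the
heat kernel estimates of Li--Wang stated in Proposition~\ref{prop:LW}. They
hold on all Ricci shrinkers, K\"ahler or not. No result of \cite{JS} or
\cite{LZ} is used.

For steady K\"ahler--Ricci solitons, an estimate for the analogous energy
involving the drop of the Nash entropy appears in
\cite[Proposition~3.1]{Steady}. We do not use it. We have not compared its
proof with ours, and we claim no priority over it.

\subsection*{Organization}
Section~\ref{sec:heat} states the heat kernel estimates and derives the
basic properties of $\DD$. Section~\ref{sec:bound} contains the $L^1$
inequality and the proofs of Theorems~\ref{thm:main} and~\ref{thm:explicit}.

\subsection*{Notations and conventions}
All operators and norms are Riemannian, the Ricci flow is
$\partial_tg=-2\Ric$, and $\heat=\partial_t-\Delta$. Repeated indices are
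summed in an orthonormal frame. We write
$\dv_bY=\dv Y-\langle\nabla b,Y\rangle$.

If $(\omega,g',f')$ is normalized as in \cite{LZ}, then $g=2g'$ and
$f=f'+n$ satisfy \eqref{eq:shrinker}. Our $R$ is then their
$\mathrm R_\omega$, and the two entropies coincide.

\section{Heat kernel estimates and the energy}\label{sec:heat}

\subsection{The ancient flow and its conjugate heat kernel}

The field $\nabla f$ is complete because $|\nabla f|^2\le f$. For $t<0$
define diffeomorphisms $\psi_t$ by
$\partial_t\psi_t=|t|^{-1}\nabla f\circ\psi_t$ and $\psi_{-1}=\mathrm{Id}$.
Put
\[
  g_t=|t|\,\psi_t^*g,\qquad F(\cdot,t)=|t|\,\psi_t^*f,\qquad
  \xi=J\nabla^gf .
\]
Then $g_t$ is a Ricci flow with $g_{-1}=g$, and $\xi$ does not depend on $t$.

\begin{lemma}\label{lem:identities}
The field $\xi$ is Killing for every $g_t$. Along the flow,
\begin{equation}\label{eq:identities}
\begin{gathered}
  \heat F=-n,\qquad \Delta F=n-|t|R,\\
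  |\xi|^2=|\nabla F|^2=F-t^2R,\qquad \heat|\xi|^2=-2|\nabla\xi|^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Pulling back \eqref{eq:shrinker} and its trace gives $\partial_tF=-|t|R$,
$\Delta F=n-|t|R$ and $|\nabla F|^2=F-t^2R$.

The endomorphism $\nabla^2f=\frac12\mathrm{Id}-\Ric$ commutes with $J$.
Hence $\nabla\xi=J\nabla^2f$ is skew, and
\[
  [\nabla f,\xi]=J\nabla^2f(\nabla f)-\nabla^2f(J\nabla f)=0 .
\]
So $\xi$ is Killing for $g$ and invariant under $\psi_t$. It is therefore
Killing for $g_t$, and
$|\xi|^2_{g_t}=|t|\psi_t^*|\nabla f|_g^2=|\nabla F|^2_{g_t}$.

A Killing field satisfies $\Delta|\xi|^2=2|\nabla\xi|^2-2\Ric(\xi,\xi)$.
Since $\partial_t|\xi|^2=-2\Ric(\xi,\xi)$, the last identity follows.
\end{proof}

The proof of Theorem~\ref{thm:explicit} makes no further use of $J$.

For every compact interval $I\subset(-\infty,0)$, the function $F$ is proper
on $X\times I$. It grows at most quadratically in space, because
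$|\nabla F|^2\le F$. Fix a smooth nonincreasing function $\eta$ with
$\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$, and let
$\chi_L=\eta(F/L)$. When $t\le-1$ we have $0\le|t|R\le F$, so
\eqref{eq:identities} gives
\begin{equation}\label{eq:cutoff}
  |\nabla\chi_L|+|\Delta\chi_L|\le C(n)\,\mathbf 1_{\{L\le F\le2L\}},
  \qquad L\ge1,\quad t\le-1 .
\end{equation}

Fix $x_0\in X$ for the rest of the paper. By \cite[Theorem~7]{LW1}, the flow
has a positive heat kernel $K$, and for $\tau>0$
\[
  \dd\nu_\tau=K(x_0,-1;\,\cdot\,,-1-\tau)\,\dd\mathrm{vol}_{g_{-1-\tau}}
  =(4\pi\tau)^{-n}e^{-b}\,\dd\mathrm{vol}_{g_{-1-\tau}}
\]
is a probability measure. The second equality defines $b$. We set
$\nu_0=\delta_{x_0}$. Quantities integrated against $\nu_\tau$ are evaluated
at time $t=-1-\tau$, and $\|\cdot\|_{p,\tau}$ denotes the norm of
$L^p(\nu_\tau)$. At that time we put
\[
  E=\Ric+\nabla^2b-\frac{g_t}{2\tau}.
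\]

The following results are from \cite{LW2}. They extend to shrinkers the
estimates of Perelman \cite{Per} and Bamler \cite{Bam1} for compact flows.

\begin{proposition}[Li--Wang]\label{prop:LW}
The flow $g_t$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite[Theorem~3.1 and Lemma~3.2]{LW2}.}
Every function in $C_c^\infty(X)$ is the initial value of a smooth solution
of $\heat u=0$ on $X\times[-1-\tau,-1]$ for which $u$ and $|\nabla u|$ are
bounded.

\item \textup{\cite[Corollary~3.20]{LW2}.} For $\tau>0$,
\begin{equation}\label{eq:average}
  \int_X(R+|\nabla b|^2)\,\dd\nu_\tau\le\frac n\tau .
\end{equation}

\item \textup{\cite[Proposition~3.19 and Corollary~3.22]{LW2}.}
The pointed entropy is given by
$\mathcal W(\tau)=-\int_0^\tau2s\|E\|_{2,s}^2\,\dd s$, and the Nash entropy
$\tau^{-1}\int_0^\tau\mathcal W(s)\,\dd s$ is at least $\muent$. In the
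limit $\tau\to\infty$ this says
\begin{equation}\label{eq:entropy}
  \int_0^\infty2s\|E\|_{2,s}^2\,\dd s\le-\muent .
\end{equation}

\item \textup{\cite[Theorem~4.20]{LW2}.}
Let $0<\tau<s$. Suppose that $z\ge0$ is smooth on $X\times[-1-s,-1-\tau]$,
grows at most polynomially in space, and satisfies $\heat z\le0$. Then
\begin{equation}\label{eq:hyper}
  \|z\|_{q,\tau}\le\|z\|_{p,s}
  \qquad\text{if }1<p\le q<\infty\text{ and }
  \frac s\tau\ge\frac{q-1}{p-1}.
\end{equation}
\end{enumerate}
\end{proposition}

We also need to integrate subsolutions of quadratic growth. For this we use
a concave truncation, a device that appears in \cite[Section~3]{EZ}.

\begin{lemma}\label{lem:mean}
For $\tau\ge0$,
\begin{equation}\label{eq:moment}
  \int_XF\,\dd\nu_\tau=f(x_0)+n\tau .
\end{equation}
Suppose that $z$ is smooth on $X\times[-1-\tau,-1]$, that $\heat z\le0$, and
that $0\le z\le C(1+F)$ for some $C>0$. Then, for $0\le\sigma<\tau$,
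\begin{equation}\label{eq:mean}
  \int_Xz\,\dd\nu_\sigma+\int_\sigma^\tau\!\!\int_X|\heat z|\,\dd\nu_s\,\dd s
  \le\int_Xz\,\dd\nu_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_L(r)=\int_0^r\eta(\rho/L)\,\dd\rho$, which increases to $r$ as
$L\to\infty$. If $v\ge0$ is smooth and proper on $X\times[-1-\tau,-1]$, then
$\phi_L(v)$ is constant outside a compact set. The conjugate heat equation
and $\nu_s(X)=1$ therefore give
\[
  \int_X\phi_L(v)\,\dd\nu_\sigma-\int_X\phi_L(v)\,\dd\nu_\tau
  =\int_\sigma^\tau\!\!\int_X
   \Bigl(\eta(v/L)\,\heat v-\eta'(v/L)\frac{|\nabla v|^2}{L}\Bigr)
   \dd\nu_s\,\dd s .
\]
First take $v=F$ and $\sigma=0$. By \eqref{eq:identities}, the integrand on
the right is bounded independently of $L$ and tends to $-n$. This proves
\eqref{eq:moment}.

Next take $v=2C(1+F)-z$, so that $\heat v=-2Cn+|\heat z|$. The term
containing $\eta'$ is nonnegative and may be discarded. Monotone convergence
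gives
\[
  \int_Xv\,\dd\nu_\sigma-\int_Xv\,\dd\nu_\tau
  \ge-2Cn(\tau-\sigma)+\int_\sigma^\tau\!\!\int_X|\heat z|\,\dd\nu_s\,\dd s .
\]
In view of \eqref{eq:moment}, this is \eqref{eq:mean}.
\end{proof}

Apply \eqref{eq:mean} to $z=|\xi|^2=F-t^2R$ between the backward times
$2\tau$ and $4\tau$. Using \eqref{eq:moment}, \eqref{eq:average} and
$R\ge0$, we find that for $\tau\ge1$,
\begin{equation}\label{eq:xi}
  2\int_{2\tau}^{4\tau}\|\nabla\xi\|_{2,s}^2\,\dd s
  \le2n\tau+(1+2\tau)^2\frac n{2\tau}\le\frac{13}2\,n\tau .
\end{equation}

\subsection{Distance to gradients and the scalar curvature}

For $\tau>0$ define, using the metric $g_{-1-\tau}$,
\[
  \DD(\tau)=\inf_{u\in C_c^\infty(X)}\|\xi-\nabla u\|_{2,\tau}^2 .
\]
Up to normalization and a factor $\tau$, this is the energy of \cite{LZ}.
The choice $u=0$ and \eqref{eq:moment} show that
\begin{equation}\label{eq:growth}
  \DD(\tau)\le f(x_0)+n\tau .
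\end{equation}

\begin{lemma}\label{lem:minimizer}
There is a smooth vector field $V_\tau$ that is an $L^2(\nu_\tau)$ limit of
fields $\xi-\nabla u_k$ with $u_k\in C_c^\infty(X)$, and that satisfies
\[
  \|V_\tau\|_{2,\tau}^2=\DD(\tau),\qquad \dv_bV_\tau=0,\qquad
  \nabla V_\tau-\nabla\xi\ \text{ is symmetric}.
\]
\end{lemma}

\begin{proof}
Let $\xi-V_\tau$ be the orthogonal projection of $\xi$ onto the closure of
$\{\nabla u:u\in C_c^\infty(X)\}$ in $L^2(\nu_\tau)$. Orthogonality says
that $\dv_bV_\tau=0$ weakly. On a small ball, the ordinary Poincar\'e
inequality shows that $\xi-V_\tau=\nabla h$ for some $h\in W^{1,2}$. This
function solves $\Delta h-\langle\nabla b,\nabla h\rangle=\dv_b\xi$ weakly,
so it is smooth. Finally, $\nabla V_\tau-\nabla\xi=-\nabla^2h$.
\end{proof}

\begin{proposition}\label{prop:energy}
The function $\DD$ is nondecreasing. Moreover,
\begin{align}
  \DD(\tau)&\le\|V_s\|_{3/2,s}^2\qquad\text{for }s\ge2\tau,
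     \label{eq:smoothing}\\
  R_g(x_0)&\le\DD(1)+4n .\label{eq:reduction}
\end{align}
\end{proposition}

\begin{proof}
Let $u$ be the heat solution of Proposition~\ref{prop:LW}(i) with initial
value $u_0\in C_c^\infty(X)$ at time $-1-s$, and put $U=\xi-\nabla u$. Since
$\xi$ is Killing and independent of time, $\heat(\xi u)=\xi(\heat u)=0$.
Bochner's formula gives $\heat|\nabla u|^2=-2|\nabla^2u|^2$. Expanding
$|U|^2=|\xi|^2-2\xi u+|\nabla u|^2$, we obtain
\[
  \heat|U|^2=-2|\nabla\xi|^2-2|\nabla^2u|^2=-2|\nabla U|^2 .
\]
The last equality holds because $\nabla\xi$ is skew and $\nabla^2u$ is
symmetric.

For $\delta>0$, the function $z=(|U|^2+\delta^2)^{1/2}$ thus satisfies
$z\,\heat z=|\nabla z|^2-|\nabla U|^2\le0$. It grows at most linearly in
space. Let $0<\tau<s$. Since $u$ and $|\nabla u|$ are bounded,
\eqref{eq:cutoff} shows that $\nabla(\chi_Lu)\to\nabla u$ in
$L^2(\nu_\tau)$. Hence $\DD(\tau)\le\|U\|_{2,\tau}^2$. Apply
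\eqref{eq:hyper} with $q=2$ and let $\delta\to0$. This yields
\[
  \DD(\tau)\le\|\xi-\nabla u_0\|_{p,s}^2
  \qquad\text{if }1<p\le2\text{ and }\frac s\tau\ge\frac1{p-1}.
\]
Now let $\xi-\nabla u_0$ tend to $V_s$ in $L^2(\nu_s)$, and hence in
$L^p(\nu_s)$. The case $p=2$ gives the monotonicity of $\DD$, and the case
$p=3/2$ gives \eqref{eq:smoothing}.

For \eqref{eq:reduction}, take $s=1$ and consider instead
\[
  z=t^2R+|U|^2=F-2\xi u+|\nabla u|^2 .
\]
Then $0\le z\le C(1+F)$ for some $C$, and $\heat z=-n-2|\nabla^2u|^2\le0$.
By \eqref{eq:mean} with $\sigma=0$ and by \eqref{eq:average},
\[
  R_g(x_0)\le z(x_0,-1)\le4\int_XR\,\dd\nu_1+\|\xi-\nabla u_0\|_{2,1}^2
  \le4n+\|\xi-\nabla u_0\|_{2,1}^2 .
\]
Take the infimum over $u_0$.
\end{proof}

\section{The uniform scalar curvature estimate}\label{sec:bound}

\subsection{A Bochner inequality in \texorpdfstring{$L^1$}{L1}}

In this subsection $\tau>0$ is fixed. We work on the slice $t=-1-\tau$ and
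omit $\tau$ from the norms.

\begin{proposition}\label{prop:L1}
If $\|E\|_2$ and $\|\nabla\xi\|_2$ are finite, then $V=V_\tau$ satisfies
\begin{equation}\label{eq:L1}
  \|V\|_1\le2\tau\|E\|_2\|V\|_2+2\sqrt{2\tau}\,\|\nabla\xi\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimizer}, $\nabla_iV_j=S_{ij}+A_{ij}$, where $S$ is
symmetric and $A_{ij}=\nabla_i\xi_j$ is skew. For a constant $a>0$, put
\[
  w=\sqrt{|V|^2+a^2},\qquad Z=V/w,\qquad Y=\nabla_ZV .
\]
Differentiate the equation $\nabla_iV_i=V_i\nabla_ib$ and commute
derivatives. This gives the weighted Bochner identity
\[
  \nabla_i\nabla_jV_i-\nabla_ib\,\nabla_jV_i=(\Ric+\nabla^2b)_{ij}V_i .
\]
Since $Y_i=Z_j\nabla_jV_i$, it follows that
\begin{equation}\label{eq:bochner}
  \dv_bY=\frac{\langle V,Z\rangle}{2\tau}+E(V,Z)+\nabla_iZ_j\nabla_jV_i .
\end{equation}

We bound the three terms from below. First,
$\langle V,Z\rangle=w-a^2/w\ge|V|-a$. Second, $E(V,Z)\ge-|E||V|$ because
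$|Z|\le1$. For the third term, note that
\[
  \nabla_iZ_j=w^{-1}(S_{ik}+A_{ik})Q_{kj},\qquad
  Q_{kj}=\delta_{kj}-Z_kZ_j,\qquad \nabla_jV_i=S_{ij}-A_{ij}.
\]
The matrix $Q$ is symmetric, so the mixed terms in the product cancel. As
$0\le Q\le\mathrm{Id}$ and $w\ge a$, we get
\[
  \nabla_iZ_j\nabla_jV_i
  =w^{-1}\bigl(S_{ik}Q_{kj}S_{ij}-A_{ik}Q_{kj}A_{ij}\bigr)
  \ge-\frac{|A|^2}a .
\]
Thus \eqref{eq:bochner} implies
\begin{equation}\label{eq:pointwise}
  \dv_bY\ge\frac{|V|-a}{2\tau}-|E||V|-\frac{|A|^2}a ,
\end{equation}
and the right side belongs to $L^1(\nu_\tau)$.

To integrate the left side, write
$Y_i=Z_j(\nabla_iV_j-2A_{ij})=\nabla_iw-2A_{ij}Z_j$. Integration by parts
against the compactly supported function $\chi_L$ gives
\[
  \int_X\chi_L\dv_bY\,\dd\nu_\tau
  =\int_X\Bigl(w\bigl(\Delta\chi_L-\langle\nabla b,\nabla\chi_L\rangle\bigr)
     +2A_{ij}Z_j\nabla_i\chi_L\Bigr)\dd\nu_\tau .
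\]
The functions $w$ and $|A|$ lie in $L^2(\nu_\tau)$, and so does $|\nabla b|$
by \eqref{eq:average}. By \eqref{eq:cutoff} and dominated convergence, the
last integral tends to zero as $L\to\infty$. Hence \eqref{eq:pointwise} and
the Cauchy--Schwarz inequality yield
\[
  \|V\|_1\le2\tau\|E\|_2\|V\|_2+a+\frac{2\tau}a\|\nabla\xi\|_2^2 .
\]
The infimum over $a>0$ is \eqref{eq:L1}.
\end{proof}

\subsection{Comparison of scales and iteration}

Denote the entropy drop between the scales $2\tau$ and $4\tau$ by
\[
  \epsilon(\tau)=\int_{2\tau}^{4\tau}2s\|E\|_{2,s}^2\,\dd s .
\]

\begin{proposition}\label{prop:recursion}
For every $\tau\ge1$,
\begin{equation}\label{eq:recursion}
  \DD(\tau)\le\Bigl(\frac29+24\,\epsilon(\tau)\Bigr)\DD(4\tau)+312\,n\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $s\in[2\tau,4\tau]$. By \eqref{eq:smoothing}, H\"older's inequality, and
the inequality between the geometric and arithmetic means,
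\[
  \DD(\tau)\le\|V_s\|_{3/2,s}^2
  \le\Bigl(9\|V_s\|_{1,s}^2\cdot\tfrac13\|V_s\|_{2,s}^2
           \cdot\tfrac13\|V_s\|_{2,s}^2\Bigr)^{1/3}
  \le3\|V_s\|_{1,s}^2+\tfrac29\DD(s).
\]
By \eqref{eq:entropy} and \eqref{eq:xi}, Proposition~\ref{prop:L1} applies
for almost every such $s$. Squaring \eqref{eq:L1} gives
\[
  \|V_s\|_{1,s}^2\le8s^2\|E\|_{2,s}^2\,\DD(s)+16s\|\nabla\xi\|_{2,s}^2 .
\]
Since $\DD(s)\le\DD(4\tau)$, we conclude that
\[
  \DD(\tau)\le\Bigl(\frac29+24s^2\|E\|_{2,s}^2\Bigr)\DD(4\tau)
     +48s\|\nabla\xi\|_{2,s}^2 .
\]
Average over $s\in[2\tau,4\tau]$ and use $s/(2\tau)\le2$. The mean of
$s^2\|E\|_{2,s}^2$ is at most $\epsilon(\tau)$. By \eqref{eq:xi}, the mean
of $s\|\nabla\xi\|_{2,s}^2$ is at most $13n\tau/2$. This proves
\eqref{eq:recursion}.
\end{proof}

Because $2/9<1/4$, the recursion overcomes the linear growth allowed by
\eqref{eq:growth}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
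For $j\ge0$, put $d_j=4^{-j}\DD(4^j)$ and $\epsilon_j=\epsilon(4^j)$. Then
\eqref{eq:growth} and \eqref{eq:recursion} give
\[
  d_j\le f(x_0)+n,\qquad
  d_j\le\tfrac89(1+108\,\epsilon_j)\,d_{j+1}+312\,n .
\]
The intervals $[2\cdot4^j,4^{j+1}]$ are disjoint, so
$\sum_j\epsilon_j\le-\muent$ by \eqref{eq:entropy}. Therefore
\[
  1\le\prod_{j\ge0}(1+108\,\epsilon_j)\le e^{-108\muent}.
\]
Applying the recursion $m$ times, we obtain
\[
  \DD(1)=d_0\le e^{-108\muent}
  \Bigl((8/9)^m\bigl(f(x_0)+n\bigr)+312\,n\sum_{j=0}^{m-1}(8/9)^j\Bigr).
\]
As $m\to\infty$ the term containing $f(x_0)$ disappears, which leaves
$\DD(1)\le2808\,n\,e^{-108\muent}$. By \eqref{eq:reduction},
\[
  R_g(x_0)\le4n+2808\,n\,e^{-108\muent}\le3000\,n\,e^{-108\muent}.
\]
The point $x_0$ was arbitrary, so Theorem~\ref{thm:explicit} is proved.
Together with $R\ge0$ and \eqref{eq:zhang}, it gives Theorem~\ref{thm:main}
with $C_n=3000\,n\,e^{108A_n}$.
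\end{proof}

\end{document}
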